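\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ula}{\underline{\lambda}}
\newcommand{\tla}{\tilde{\lambda}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

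\title{Blow-up for the mass-critical stochastic generalised Korteweg--de Vries equation on $\RR$: arbitrary smooth data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that solutions of the focusing mass-critical stochastic generalised Korteweg--de Vries equation form singularities. For non-degenerate additive or multiplicative noise, every smooth non-zero initial datum blows up with positive probability in arbitrarily short time. In the additive case one Brownian motion is enough. The singularity forms at a finite point, at the rate $(T-t)^{-2/5}$. We first find an open set of data that blow up with probability close to one under any given smooth noise, and then show that the noise can carry the solution into this set.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The problem and the main statement}

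This article concerns finite time blow-up for the equation
\begin{equation}\label{eq:main}
\mathrm{d}u+\partial_x(u_{xx}+u^5)\dd t=\sum_{k\ge0}(\sigma_k u+h_k)\dd B_k,\qquad x\in\RR,\ t\ge0.
\end{equation}
All functions are real. The processes $(B_k)_{k\ge1}$ are independent standard Brownian motions, the integrals are It\^o integrals, and $B_0(t)=t$. The term $k=0$ allows for linear damping, for a deterministic force, and for the Stratonovich interpretation of the noise. We impose the following condition throughout.

\begin{assumption}\label{as:noise}
For every $n\ge0$, the coefficients $\sigma_k(x)$ and $h_k(x)$ satisfy
\[
\sup_{x\in\RR}\sum_{k\ge0}|\partial_x^n\sigma_k(x)|^2+\sum_{k\ge0}\|h_k\|_{H^n}^2<\infty.
\]
\end{assumption}

Each $u_0$ in the Fr\'echet space $H^\infty=\bigcap_nH^n(\RR)$ gives rise to a unique maximal solution, whose lifespan we denote by $T$; see Proposition~\ref{pr:local}. To treat arbitrary data, we need one of two non-degeneracy conditions.
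\begin{itemize}
\item[(A)] The only closed subspace of $H^\infty$ that is stable under $g\mapsto\partial_x(g^5)$, and contains every $h_k$ with $k\ge1$ and $\sigma_k=0$, is $H^\infty$ itself.
\item[(M)] All the $h_k$ vanish, and every function in $C_c^\infty(\RR)$ is a limit, uniformly with each derivative, of linear combinations of $(\sigma_k)_{k\ge1}$.
\end{itemize}
Let $Q(y)=3^{1/4}\cosh^{-1/2}(2y)$ be the ground state, which solves $Q''+Q^5=Q$. We write $w_{\la,\xi}(x)=\la^{-1/2}w((x-\xi)/\la)$.

\begin{thm}\label{th:main}
Let $u_0\in H^\infty$. Suppose that {\rm(A)} holds, or that {\rm(M)} holds and $u_0\neq0$. Then
\[
\PP(T<t_0)>0\qquad\text{for every }t_0>0.
\]
More precisely, with positive probability $T<t_0$ and, as $t\uparrow T$,
\[
u(t)=\pm\big(Q+\eps(t)\big)_{\la(t),\xi(t)},\qquad\|\eps_y(t)\|_{L^2}\to0,\qquad\|u_x(t)\|_{L^2}\asymp(T-t)^{-2/5},
\]
where $\xi(t)$ has a finite limit.
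\end{thm}

An invariant probability measure can only charge data for which $T=\infty$ almost surely. This gives the following consequence, however strong the damping is.

\begin{cor}
Under {\rm(A)}, equation \eqref{eq:main} has no invariant probability measure on $H^\infty$. Under {\rm(M)}, the only one is the Dirac mass at $0$.
\end{cor}

\begin{rmk}
Condition (A) holds for any additive noise whose coefficients span a dense subspace. By Lemma~\ref{le:gaussian}, it also holds for
\[
\mathrm{d}u+\partial_x(u_{xx}+u^5)\dd t=c\,e^{-x^2}\dd B,\qquad c\neq0,
\]
with a single Brownian motion $B$. Condition (M) holds for the spatially homogeneous noise obtained by applying $e^{\partial_x^2}$ to an orthonormal basis of $L^2(\RR)$.
\end{rmk}

\subsection{Background}

Without noise, the equation conserves the mass $\|u\|_{L^2}^2$ and the energy $E(u)=\int(\frac12u_x^2-\frac16u^6)$, and $H^1$ solutions with $\|u_0\|_{L^2}<\|Q\|_{L^2}$ are global \cite{Wei}. Blow-up above this threshold was proved by Merle \cite{Mer} and by Martel and Merle \cite{MM02}. Martel, Merle and Rapha\"el \cite{MMR1} classified the solutions close to $Q$ that decay on the right. Those that blow up near the soliton family do so at the rate $(T-t)^{-1}$, and the bubble escapes to spatial infinity. Slowly decaying tails produce other rates \cite{MMR3}. Martel and Pilod constructed the first solution that blows up at a finite point \cite{MP24}. Its rate is $(T-t)^{-2/5}$. They have since obtained every exponent in $(\frac37,\frac12)$ \cite{MP26}.

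The well-posedness theory of the stochastic KdV equation goes back to de Bouard and Debussche \cite{dBD98,dBD07}. With additive noise, the cubic and quartic equations were treated by Millet and Roudenko \cite{MR18}, and defocusing critical and supercritical equations by Ba\c{s}ako\u{g}lu, Temur and Y{\i}lmaz \cite{BTY}. For the motion of KdV solitons under noise, see \cite{WH} and the references there. To our knowledge, blow-up had not been established for any stochastic generalised KdV equation.

Much more is known for the stochastic nonlinear Schr\"odinger equation. In the supercritical case, de Bouard and Debussche \cite{dBD02,dBD05} showed that a non-degenerate additive or multiplicative noise makes sufficiently smooth and localised non-zero data blow up in arbitrarily short time with positive probability. Later results include \cite{FSZ,FW,MR26}. Theorem~\ref{th:main} is the counterpart of their theorems for the critical KdV equation, and it also describes the singularity.

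\subsection{Obstacles to using the known arguments}

The proofs in \cite{dBD02,dBD05} rest on the variance identity. No such obstruction to global existence is known for \eqref{eq:main}, even without noise, so the solution has to be followed until it becomes singular. This takes infinitely long on the time scale of the soliton, and continuity with respect to the noise does not help. Nor is the energy nearly conserved. At scale $\la$, a multiplicative noise gives it a quadratic variation of order $\int\la^{-4}\dd t$, which diverges in all the regimes above.

The choice of regime therefore matters. In \cite{MMR1}, the collapse is governed by an excess of mass of order $(T-t)^2$. This is far below the fluctuations of order $(T-t)^{1/2}$ caused by a homogeneous multiplicative noise. In \cite{MP24}, the collapse is driven by a background whose rescaled size is $(T-t)^{1/5}$, which leaves room for such fluctuations. However, that solution is built backwards from the blow-up time by compactness. The construction yields no stability, and it cannot be adapted to a filtration.

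\subsection{Overview of the proof}

We show by a forward argument that a narrow soliton collapses when it runs into a negative background, whatever the noise. Let $\chi$ be a smooth non-increasing function, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $f\in H^1(\RR)$ and small $\la_0>0$, put $d_0=\la_0\log^2\la_0$ and
\[
\cU(f,\la_0)=\Big\{u_0\in H^\infty:\ \Big\|u_0-Q_{\la_0,0}-\Big(1-\chi\Big(\frac{x}{3d_0}\Big)\Big)f\Big\|_{H^1}<\la_0\Big\}.
\]
This is a non-empty open subset of $H^\infty$. We call $f$ \emph{admissible} if $f(0)<0$ and $\|f\|_{L^2}\le\delta_0$, where $\delta_0>0$ is a small universal constant.

\begin{thm}\label{th:open}
Let $f$ be admissible and $\eta>0$. If $\la_0$ is small enough and $u_0\in\cU(f,\la_0)$, then the following holds with probability at least $1-C\la_0^{1/8}$. We have $T\le C\la_0^{5/2}$, and $u=(Q+\eps)_{\la,\xi}$ on $[0,T)$ with
\[
\|\eps\|_{L^2}\le2\delta_0,\qquad\|\eps_y\|_{L^2}\le\la^{1/4},\qquad
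\bigg|\la(t)\Big(\frac{10|f(0)|}{\|Q\|_{L^1}}(T-t)\Big)^{-2/5}-1\bigg|\le\eta.
\]
Moreover, $\xi(t)$ has a finite limit as $t\uparrow T$. The constant $C$ and the threshold for $\la_0$ depend only on $f$, $\eta$ and the bounds in Assumption~\ref{as:noise}.
\end{thm}

No non-degeneracy is needed here, and the mass of $u_0$ can be arbitrarily close to that of $Q$. The proof constructs no approximate solution. Instead, two functionals linear in $\eps$ determine the mean height of the shelf that the soliton leaves behind. By Cauchy--Schwarz, this height gives a lower bound for the mass that the soliton loses. The bound is sharp enough to cancel the mass gained from the background. The energy enters only through a crude one-sided estimate, which tolerates its fluctuations.

Several ingredients come from earlier work. The driving of the scale by a background was identified in \cite{MMR3,MP24,MP26}. The local mass and energy identities go back to Kato \cite{Kato}, and regularity on right half-lines was studied in \cite{ILP}. The virial estimate and the use of primitives of $\frac12Q+yQ'$ as test functions are due to Martel and Merle \cite{MM00,MM02}. We bound most stochastic terms through the mass alone and then argue path by path, as Fan and Xu \cite{FX} do in the well-posedness theory of the mass-critical stochastic Schr\"odinger equation.

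As in \cite{dBD02,dBD05}, the second step is a support argument.

\begin{prop}\label{pr:reach}
Under the hypotheses of Theorem~\ref{th:main}, let $t_1>0$. There is an admissible $f$ with the following property. For every small $\la_0$, there are $t\le t_1$, $x_0\in\RR$ and a sign such that
\[
\PP\big(t<T,\ \pm u(t,\cdot+x_0)\in\cU(f,\la_0)\big)>0.
\]
\end{prop}

Under (A), we use the saturation method of Agrachev and Sarychev \cite{AS}, in the form given in \cite{GHM,Ner}. Under (M), the noise cannot change the sign of the solution, and the negative background has to be created by dispersion.

\subsection*{Structure of the article}

Section~\ref{sec:prelim} collects the local theory and the facts we need about $Q$. Theorem~\ref{th:open} is proved in Section~\ref{sec:open}. In Section~\ref{sec:reach} we prove Proposition~\ref{pr:reach} and deduce Theorem~\ref{th:main}.

\subsection*{Notations}

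The $L^2$ scalar product is $(\cdot,\cdot)$, and $G_k=G_k(u)=\sigma_ku+h_k$. We set
\[
\Lambda=\tfrac12+y\partial_y,\qquad L=-\partial_y^2+1-5Q^4,\qquad V=5Q^4-20yQ^3Q',\qquad\mu=\tfrac14\|Q\|_{L^1}.
\]
We will use the identities
\begin{equation}\label{eq:Q}
E(Q)=0,\qquad LQ'=0,\qquad L\Lambda Q=-2Q,\qquad(Q,\Lambda Q)=0,\qquad\int\Lambda Q=-2\mu.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Local theory}

For $O\subset H^\infty$, write $p_t(u_0,O)=\PP(t<T,\ u(t)\in O)$.

\begin{prop}\label{pr:local}
For each $u_0\in H^\infty$, equation \eqref{eq:main} has a unique maximal adapted solution with paths in $C([0,T);H^\infty)$. Almost surely on $\{T<\infty\}$, we have $\sup_{t<T}\|u(t)\|_{H^1}=\infty$. The solutions have the Markov property, and $p_t(\cdot,O)$ is lower semicontinuous when $O$ is open.
\end{prop}

\begin{proof}
We use the classical energy method; compare \cite{Kato,GV}. For $n\ge2$, the Leibniz rule and an integration by parts in the top order term give
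\begin{align}
|(\partial_x(u^5),u)_{H^n}|&\le C\|u\|_{H^2}^4\|u\|_{H^n}^2,\label{eq:tame}\\
|(\partial_x(u^5-v^5),u-v)_{H^n}|&\le C(\|u\|_{H^{n+1}}+\|v\|_{H^{n+1}})^4\|u-v\|_{H^n}^2.\label{eq:diff}
\end{align}
Assumption~\ref{as:noise} gives, for all $n\ge0$,
\begin{equation}\label{eq:G}
\sum_k\|\sigma_ku\|_{H^n}^2\le C\|u\|_{H^n}^2,\qquad\sum_k\|G_k(u)\|_{H^n}^2\le C(1+\|u\|_{H^n}^2).
\end{equation}
Multiply the nonlinearity by $\chi(\|u\|_{H^2}/M)$ and project the equation and the datum onto frequencies at most $J$. The result is an It\^o equation with Lipschitz coefficients. By \eqref{eq:tame}, \eqref{eq:G} and the Burkholder and Gronwall inequalities, its solution $u^J$ is bounded in $L^2(\Omega;C([0,t];H^n))$ for all $n$ and $t$, uniformly in $J$.

Stop when $u^J$ or $u^{J'}$ leaves a large ball of $H^{n+2}$. Up to that time, \eqref{eq:diff} gives $\EE\sup\|u^J-u^{J'}\|_{H^n}^2\le C\min(J,J')^{-2}$. Hence $u^J$ converges in probability in $C([0,t];H^\infty)$ to a solution of the truncated equation. The same estimate gives pathwise uniqueness, and therefore the Markov property, as well as continuity in probability with respect to $u_0$. Letting $M\to\infty$, we obtain a maximal solution whose $H^2$ norm is unbounded if $T<\infty$. We also obtain the semicontinuity, because $p_t(u_0,O)$ is the supremum over $M$ of $\PP(\sup_{[0,t]}\|u\|_{H^2}<M,\ u(t)\in O)$.

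Finally, consider Kato's functional $\int(u_{xx}^2-\frac{25}3u^4u_x^2)$. Its derivative along the noiseless equation is $10\int uu_x^5+\frac{500}3\int u^7u_x^3$. On a ball of $H^1$, this derivative and the remaining drift terms in It\^o's formula are at most $C(1+\|u_{xx}\|_{L^2}^2)$. By Gronwall's inequality, the $H^2$ norm almost surely does not blow up while $u$ stays in that ball.
\end{proof}

\subsection{Modulation and coercivity}

Let $\cT$ be the set of $u\in L^2$ whose distance to $\{Q_{\la,\xi}:\la>0,\ \xi\in\RR\}$ is less than a small universal constant $\delta_1$. We take $\delta_0\le\delta_1/4$. The following decomposition is that of \cite{MM00}.

\begin{lem}\label{le:mod}
There are smooth functions $\la,\xi$ on $\cT$ such that $u=(Q+\eps)_{\la,\xi}$ with $\|\eps\|_{L^2}\le C\delta_1$ and
\begin{equation}\label{eq:orth}
(\eps,y\Lambda Q)=(\eps,yQ')=0.
\end{equation}
The first two Fr\'echet derivatives of $\la$ and $\xi$ on $L^2$ have norm at most $C\la$. If $u=(Q+w)_{\la_0,0}$ with $\|w\|_{L^2}<\delta_1$, then
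\[
|\la-\la_0|+|\xi|\le C\la_0\big(|(w,y\Lambda Q)|+|(w,yQ')|\big).
\]
\end{lem}

\begin{proof}
The two scalar products in \eqref{eq:orth} are smooth functions of $(u,\la,\xi)$. At $(Q,1,0)$ their Jacobian in $(\la,\xi)$ is invertible, since $(\Lambda Q,yQ')=(Q',y\Lambda Q)=\|\Lambda Q\|_{L^2}^2$ and the other two entries vanish by parity. Apply the implicit function theorem, and transport the result by dilations and translations, which are unitary on $L^2$.
\end{proof}

Throughout, $y=(x-\xi)/\la$ and $\mathrm{d}s=\la^{-3}\dd t$, and we put
\[
a=(\eps,Q),\qquad N=\Big(\int\eps^2e^{-|y|/2}\dd y\Big)^{1/2}.
\]
For a functional $\Phi$ of $u$, we \emph{define}
\[
\Phi_s=\la^3\,D\Phi(u)\big[-\partial_x(u_{xx}+u^5)\big].
\]
Thus $\Phi_s$ is a function of the current state, namely the derivative that $\Phi$ would have in rescaled time if there were no noise. It obeys the ordinary chain rule. With $\alpha=\la_s/\la$ and $\gamma=\xi_s/\la-1$, we have
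\begin{equation}\label{eq:eps}
\eps_s=\partial_y(L\eps-\cR)+\alpha\Lambda(Q+\eps)+\gamma\partial_y(Q+\eps),\qquad\cR=(Q+\eps)^5-Q^5-5Q^4\eps.
\end{equation}
Suppose that $\|\eps\|_{L^\infty}\le1$. Testing \eqref{eq:eps} against $y\Lambda Q$ and $yQ'$, and expanding the energy, gives
\begin{gather}
|\alpha|+|\gamma|\le CN,\label{eq:modeq}\\
2\la^2E(u)=-2a+\int\big(\eps_y^2-5Q^4\eps^2-\tfrac13\eps^6\big)+O\big(\|\eps\|_{L^\infty}N^2\big).\label{eq:energy}
\end{gather}

We need two published coercivity estimates. There are universal $c,C>0$ such that, for $w\in H^1$, both
\begin{equation}\label{eq:forms}
\int(w_y^2+w^2-5Q^4w^2)\qquad\text{and}\qquad\int(3w_y^2+w^2-Vw^2)
\end{equation}
are at least $c\|w\|_{H^1}^2-C\big((w,Q)^2+(w,\Lambda Q)^2+(w,y\Lambda Q)^2\big)$. The first estimate is \cite[Lemma~2.1]{MMR1}. The second is \cite[Proposition~4]{MM00}; see also \cite[(3.16)]{CM}.

\begin{lem}\label{le:coercive}
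Let $\eps\in H^1$ satisfy \eqref{eq:orth} and $\|\eps\|_{L^2}\le1$. For large $r$, both integrals in \eqref{eq:forms}, taken with $w=\eps$ over $\{|y|<r\}$, are at least
\[
c\int_{|y|<r}(\eps_y^2+\eps^2)-Ca^2-Ce^{-r/2},
\]
with universal constants.
\end{lem}

\begin{proof}
Let $\zeta=\chi(2|y|/r)$ and $w=\zeta\eps$, so that $\int w_y^2=\int\zeta^2\eps_y^2-\int\zeta\zeta''\eps^2$. Each restricted integral exceeds the corresponding form at $w$ by at least
\[
\int_{|y|<r}(1-\zeta^2)(\eps_y^2+\eps^2)-Cr^{-2}\int_{|y|<r}\eps^2.
\]
By \eqref{eq:orth}, $(\eps,\Lambda Q)=a/2$. Hence the three scalar products of $w$ are $O(|a|+e^{-r/4})$, and the claim follows.
\end{proof}

\section{Blow-up with high probability -- proof of Theorem~\ref{th:open}}\label{sec:open}

Let $\beta=-f(0)>0$. We may assume that $\eta$ is small. In this section, constants may depend on $f$ and on the bounds in Assumption~\ref{as:noise}, but not on $\eta$ or $\la_0$. We write $o(1)$ for a quantity bounded by a deterministic function of $\la_0$ that tends to zero with $\la_0$, for fixed $\eta$. A term is \emph{negligible} if it is $O(\la^{10})$.

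\subsection{The bootstrap}

Set $R=\la^{-1/100}$ and $r=\sqrt R$. We use the weights
\[
\varphi(y)=e^{y/R}\chi(y/R),\qquad\psi(y)=\frac1{1+e^{(r-y)/2}},\qquad\rho_+(y)=\int_{-\infty}^y\Lambda Q,\qquad\rho_-(y)=\int_y^\infty\Lambda Q.
\]
The solution near the soliton is measured by
\[
m=2a+\int\varphi\eps^2\dd y,\qquad H=\int(\eps_y^2+\varphi\eps^2)\dd y,\qquad K_\pm=(\eps,\rho_\pm\varphi),
\]
where $m$ is the local excess of mass. The solution ahead of the soliton is measured, in the original variables, by
\[
P=\int u_x^2\psi\dd x,\qquad F=\int\big(u_x^2-\tfrac13u^6\big)\psi\dd x.
\]
We also need corrected versions of $\la$ and of $m/\sqrt\la$:
\begin{equation}\label{eq:Z}
\tla=\la\exp\Big(-\frac{K_+}{2\mu^2}\Big),\qquad Z=m\tla^{-1/2}+\frac{(1-\eta^2)\beta}{\mu}(K_--K_+).
\end{equation}
Finally, let $\ula(t)=\min_{[0,t]}\la$ and $X(t)=\int_0^t\la^{-2}\dd t'$. Let $\tau\le T$ be the stopping time up to which $u\in\cT$ and
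\begin{equation}\label{eq:boot}
\|\eps\|_{L^2}<2\delta_0,\quad|a|+H<\eta\sqrt\la,\quad P<2\|f'\|_{L^2}^2+1,\quad\la<2\ula,\quad X<\la_0^{1/4}.
\end{equation}

We first check the initial values. We have $u_0=(Q+w_1+w_2)_{\la_0,0}$, where $\|w_2\|_{H^1}\le\la_0$ and $w_1$ is supported in $\{y\ge3\log^2\la_0\}$, with $\|w_1\|_{L^\infty}^2+\|w_1'\|_{L^2}^2\le C\la_0$. Lemma~\ref{le:mod} gives $|\la(0)-\la_0|+|\xi(0)|\le C\la_0^2$. Hence $|a|+N+\|\eps_y\|_{L^2}^2\le C\la_0$ at time $0$. Using \eqref{eq:energy}, we find that at time $0$
\begin{equation}\label{eq:initial}
\|\eps\|_{L^2}\le\delta_0+o(1),\quad|a|+H=o(1)\sqrt{\la_0},\quad|E|\le C\la_0^{-1},\quad P\le\|f'\|_{L^2}^2+o(1).
\end{equation}
For the last bound, note that $\psi\le e^{-r/4}$ on $\{y<r/2\}$, a region which contains the cut-off of $f$, and that $Q'$ is negligible outside it. In particular $\tau>0$.

From now on $t<\tau$. Then $\la\le3\la_0$, so the bound on $X$ gives $\tau\le\la_0^2$. By the inequality $\|\eps\|_{L^\infty}^2\le\|\eps\|_{L^2}\|\eps_y\|_{L^2}$, by \eqref{eq:modeq} and by Cauchy--Schwarz,
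\begin{equation}\label{eq:small}
\|\eps\|_{L^\infty}+N+|\alpha|+|\gamma|\le C\la^{1/8},\qquad|K_\pm|\le C\sqrt{RH}=o(1).
\end{equation}
Consequently
\begin{equation}\label{eq:Zm}
\tla=(1+o(1))\la,\qquad|m|\le2\eta\sqrt\la,\qquad Z=m/\sqrt\la+o(1).
\end{equation}

\subsection{Regularity ahead of the soliton}

\begin{lem}\label{le:ahead}
For $t<\tau$, we have
\[
\sup_{y\ge r}|u|\le C,\qquad\int u^6\psi\dd x\le\tfrac14P+o(1),\qquad F_s\le C\la.
\]
\end{lem}

\begin{proof}
On $\{y\ge r\}$ we have $\psi\ge\frac12$, and the $L^2$ norm of $u$ is at most $3\delta_0$. Hence $u^2\le6\delta_0\sqrt{2P}$ there. This proves the first claim. It also gives $\int_{y\ge r}u^6\dd x\le P/4$ if $\delta_0$ is small.

Let $v=Q+\eps$ and $I=[r/2,R]$. Note that
\[
\psi'=\tfrac12\psi(1-\psi)\asymp e^{-|y-r|/2},\qquad|\psi'''|\le\tfrac14\psi'.
\]
If $w(0)=0$ and $\ell>0$, an integration by parts gives $\int_0^\ell w^2e^{-z/2}\dd z\le16\int_0^\ell(w')^2e^{-z/2}\dd z$. Apply this to $v-v(r)$ on each side of $r$. Since $|v(r)|\le C\sqrt\la$ and $v=o(1)$ on $I$, we obtain
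\begin{equation}\label{eq:hardy}
\int_Iv^6\psi'\le Cv(r)^6+o(1)\int_I(v-v(r))^2\psi'\le C\la^3+o(1)\int_Iv_y^2\psi'.
\end{equation}
Now $\int u^6\psi\dd x=\la^{-2}\int v^6\psi\dd y$. The region $y<r/2$ contributes a negligible amount. On $[r/2,r]$ we have $\psi\le4\psi'$, so by \eqref{eq:hardy} this region contributes at most $C\la+o(1)P$. The second claim follows.

For the noiseless equation and a weight $\psi(t,x)$, the local energy identity reads
\[
\frac{\mathrm{d}F}{\mathrm{d}t}=\int\big(10u^4u_x^2-(u_{xx}+u^5)^2-2u_{xx}^2\big)\psi_x+\int u_x^2\psi_{xxx}+\int\big(u_x^2-\tfrac13u^6\big)\psi_t.
\]
Dropping the two squares and rescaling, we get
\[
\la^2F_s\le\int(10v^4\psi'+\psi''')v_y^2-\int\Big(1+\gamma+\alpha y-\frac{\alpha r}{200}\Big)\big(v_y^2-\tfrac13v^6\big)\psi'.
\]
The complement of $I$ contributes a negligible amount, because $\|v\|_{H^1}\le C$. On $I$, the first factor in the last integral is $1+o(1)$ by \eqref{eq:small}. Therefore
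\[
\la^2F_s\le-\frac12\int_Iv_y^2\psi'+\int_Iv^6\psi'+C\la^{10},
\]
and \eqref{eq:hardy} gives the third claim.
\end{proof}

\subsection{The stochastic terms}

Let $b=\la_0^{1/20}$ and $g(x)=-b^{-1}\chi'(x/b)$. This is a probability density supported in $[b,2b]$. The contribution of the right hand side of \eqref{eq:main} to a functional $\Phi$ is
\[
\cM^\Phi(t)=\Phi(u(t))-\Phi(u_0)-\int_0^t\Phi_s\,\la^{-3}\dd t'.
\]

\begin{lem}\label{le:noise}
There is an event $\Omega_0$ with $\PP(\Omega_0)\ge1-C\la_0^{1/8}$ on which the following holds. For each
\[
\Phi\in\big\{\|u\|_{L^2}^2,\ \xi,\ (u,g),\ \log\tla,\ Z,\ F\big\},
\]
we have $\sup_{t<\tau}|\cM^\Phi(t)|\le\la_0^{1/16}$, and $\cM^\Phi(t)$ converges as $t\uparrow\tau$. In addition, $|E(u)|\le C\la^{-1}$ for $t<\tau$.
\end{lem}

\begin{proof}
We claim that, for $t<\tau$,
\begin{equation}\label{eq:adm}
\sum_{k\ge0}|D\Phi[G_k]|^2+\sum_{k\ge1}|D^2\Phi[G_k,G_k]|\le C\la^{-2}.
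\end{equation}
Assume this for the moment. By It\^o's formula in $H^1$, the process $\cM^\Phi$ is the sum of a martingale with bracket at most $CX\le C\la_0^{1/4}$ and a process with total variation at most $C\la_0^{1/4}$. Doob's inequality and martingale convergence then give the statements on $\cM^\Phi$.

The first five functionals are smooth on $\cT\subset L^2$, and $\sum_k\|G_k\|_{L^2}^2\le C$ by \eqref{eq:G}. It is therefore enough to bound their first two derivatives on $L^2$ by $C\la^{-1}$. This is clear for the first three. For the next two, write $m$ and $K_\pm$ as integrals in $x$ depending on $(u,\la,\xi)$. The operators $\la\partial_\la$ and $\la\partial_\xi$ fall only on $Q_{\la,\xi}$ and on the weights. Applied at most twice, they keep $\varphi$ bounded in $L^\infty$ and $(\rho_\pm\varphi)_{\la,\xi}$ of size $O(\sqrt R)$ in $L^2$. By Lemma~\ref{le:mod}, the first two derivatives of $m$ and $K_\pm$ are $O(\sqrt R)$. Those of $\log\tla$ and $Z$ are thus $O(R\la^{-1/2})$.

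For $F$, let $\tilde\psi=\psi+\la^{10}$. The same operators, applied at most twice to $\psi$, give functions bounded by $CR^2\tilde\psi$. By \eqref{eq:boot}, Lemma~\ref{le:ahead} and Assumption~\ref{as:noise},
\[
\int(u_x^2+u^6)\tilde\psi\dd x+\sum_k\int\big((\partial_xG_k)^2+u^4G_k^2\big)\tilde\psi\dd x\le C.
\]
The chain rule and Cauchy--Schwarz then bound the left hand side of \eqref{eq:adm} by $CR^4$. This proves the claim.

It remains to treat the energy. We have $E_s=0$ and $\|u_x\|_{L^2}+\|u\|_{L^\infty}^2\le C\la^{-1}$. Hence $\sum_k|DE[G_k]|^2\le C\la^{-4}$ and $\sum_k|D^2E[G_k,G_k]|\le C\la^{-2}$. The argument of the first paragraph therefore applies to $\cM(t)=\int_0^t\ula\dd E(u)$, and we may include the bound $\sup_{t<\tau}|\cM|\le1$ in the definition of $\Omega_0$. Since $\ula$ is continuous and non-increasing, integration by parts gives
\[
|E(u(t))-E(u_0)|=\Big|\int_0^t\ula^{-1}\dd\cM\Big|\le\frac2{\ula(t)}\le\frac4{\la(t)}.
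\]
We conclude by \eqref{eq:initial}.
\end{proof}

The rest of the section is a pathwise argument on $\Omega_0$. We first show that the soliton keeps seeing the same background at every scale.

\begin{lem}\label{le:background}
On $\Omega_0$ and for $t<\tau$, we have $\int_{y>r}\eps_y^2\le C\la^2$ and
\[
\eps(y)=-(\beta+o(1))\sqrt\la\qquad\text{for }r\le y\le2R.
\]
\end{lem}

\begin{proof}
The functions $Q$ and $Q'$ are negligible on $\{y>r\}$, so the first bound follows from $P\le C$. Since $\xi_s=\la(1+\gamma)$, Lemma~\ref{le:noise} gives $|\xi|\le2\la_0^{1/16}$. The region $r\le y\le2R$ is thus contained in $\{|x|<b\}$, and the support of $g$ lies in $\{y\ge r\}$.

By Lemma~\ref{le:ahead}, $\la^{-3}(u,g)_s=\int(ug'''+u^5g')=O(b^{-3})$. As $\tau\le\la_0^2$, we get
\[
(u,g)=(u_0,g)+o(1)=-\beta+o(1).
\]
Finally, the oscillation of $u$ on $\{y\ge r,\ x\le2b\}$ is at most $\sqrt{6bP}=o(1)$.
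\end{proof}

\subsection{Flux estimates}

The local dissipation and the mean height of the shelf are
\[
\mathcal D=\int_{y<r}(\eps_y^2+\eps^2)\varphi'\dd y,\qquad p=\int_{y<-r}\eps\varphi'\dd y.
\]
Note that $\varphi'=R^{-1}e^{y/R}$ for $y\le R$. In particular $R\varphi'=1+o(1)$ for $|y|\le r$. Thus
\begin{equation}\label{eq:ND}
N^2\le2R\mathcal D+C\la^{10},\qquad p^2\le\int_{y<-r}\eps^2\varphi'\le\mathcal D.
\end{equation}
We write $\cE$ for any term of size $o(1)(\sqrt\la+\mathcal D/\sqrt\la)$. This includes the terms of size $o(1)\sqrt{\mathcal D}$, and hence those of size $O(N/R)$.

\begin{lem}\label{le:mass}
On $\Omega_0$ and for $t<\tau$, we have $m=2a+\cE$ and
\[
\frac{m_s}{\sqrt\la}\le-2(1-\eta^2)\beta\big(p-\beta\sqrt\la\big)+\eta^2\beta^2\sqrt\la-c\eta^2\frac{\mathcal D}{\sqrt\la}+\cE.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{le:background}, $\int\varphi\eps^2\le R\mathcal D+CR\la$, which gives the first claim.

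At fixed $y$ we have $\varphi_s=\frac1{100}\alpha y\varphi'$. Using \eqref{eq:eps} and integrating by parts, we find
\begin{equation}\label{eq:ms}
\begin{split}
m_s={}&-\int\varphi'(3\eps_y^2+\eps^2)+\sum_{j=1}^5\frac2{j+1}\binom5j\int\Big(j\varphi'Q^{5-j}-(\varphi-1)(Q^{5-j})'\Big)\eps^{j+1}\\
&+2\big((\varphi-1)\eps,\ \alpha\Lambda Q+\gamma Q'\big)+\int\Big(\varphi'''-\gamma\varphi'-\frac{99}{100}\alpha y\varphi'\Big)\eps^2.
\end{split}
\end{equation}
Here the constant $-1$ in $\varphi-1$ is the contribution of $2a_s$. For all $y$,
\[
\varphi-1=y/R+O(y^2/R^2),\qquad\varphi'=1/R+O(|y|/R^2).
\]
Hence the term $j=1$ equals $R^{-1}\int V\eps^2+O(N^2/R^2)$, and the terms $j=2,3,4$ are $O(\la^{1/8}N^2/R)$. By \eqref{eq:orth} and \eqref{eq:modeq}, the scalar product in \eqref{eq:ms} is $O(N^2/R^2)$. By \eqref{eq:ND}, all these errors are $o(1)(\mathcal D+\la)$.

For the term $j=5$ and the last integral, we use \eqref{eq:small} and split the line into three parts. The part $y<-R^2$ is negligible. The part $-R^2<y<r$ is $o(1)\mathcal D$, since $\la^{1/8}R^2=o(1)$. The part $y>r$ is $o(1)\la$, by Lemma~\ref{le:background}. Since $\int|\varphi'|\le C$ and $\int_r^\infty\varphi'=-1+o(1)$, that lemma also gives the incoming flux
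\[
-\int_{y>r}\varphi'(3\eps_y^2+\eps^2)=(\beta^2+o(1))\la.
\]
Altogether,
\[
m_s=\beta^2\la-A+o(1)(\mathcal D+\la),\qquad A=\int_{y<r}\varphi'(3\eps_y^2+\eps^2)-\frac1R\int_{|y|<r}V\eps^2.
\]
Now apply Lemma~\ref{le:coercive}. Since $a^2/R=o(1)\la$, we have
\[
A\ge c\int_{|y|<r}(\eps_y^2+\eps^2)\varphi'+\int_{y<-r}(\eps_y^2+\eps^2)\varphi'-o(1)\la\ge\max(c\mathcal D,p^2)-o(1)\la.
\]
The second claim follows, because
\[
\max(c\mathcal D,p^2)\ge c\eta^2\mathcal D+(1-\eta^2)\big(2\beta\sqrt\la\,p-\beta^2\la\big).\qedhere
\]
\end{proof}

\begin{lem}\label{le:linear}
On $\Omega_0$ and for $t<\tau$, we have
\[
(K_+)_s=2\mu^2\alpha+2a+2\mu\beta\sqrt\la+\cE,\qquad(K_-)_s=2\mu^2\alpha-2a+2\mu p+\cE.
\]
\end{lem}

\begin{proof}
Write $\rho=\rho_\pm$. By \eqref{eq:eps},
\begin{align*}
(K_\pm)_s={}&\big(\alpha\Lambda Q+\gamma Q',\rho\varphi\big)\mp\big(\eps,L(\varphi\Lambda Q)\big)-\big(\eps,L(\rho\varphi')\big)\\
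&+\big(\cR,(\rho\varphi)'\big)-\Big(\eps,\ \alpha\Lambda(\rho\varphi)+\gamma(\rho\varphi)'-\frac{\alpha}{100}\rho y\varphi'\Big).
\end{align*}
By \eqref{eq:small}, Cauchy--Schwarz and Lemma~\ref{le:background}, the second line is bounded by
\[
C\la^{1/8}\int_{y<2R}|\eps|\Big(1+\frac{|y|}R\Big)e^{y/R}\dd y\le C\la^{1/8}R\big(\sqrt{\mathcal D}+\sqrt\la\big),
\]
so it is of type $\cE$. From \eqref{eq:Q} we get $(\Lambda Q,\rho)=2\mu^2$ and $(Q',\rho)=0$. As $L\Lambda Q=-2Q$, the first two terms add up to $2\mu^2\alpha\pm2a+O(N/R)$.

For the third term, note that $L(\rho\varphi')=\rho\varphi'-\rho\varphi'''+O(R^{-1}e^{-|y|/2})$. Up to $\cE$, only $\rho\varphi'$ contributes. The region $|y|<r$ can be discarded as well, since $\int_{|y|<r}|\eps|\varphi'\le C\sqrt{r\mathcal D/R}$. For $|y|>r$, we have $\rho_\pm=-2\mu\mathbf 1_{\{\pm y>0\}}$ up to a negligible error. The third term is therefore $2\mu\int_{\pm y>r}\eps\varphi'+\cE$. For the lower sign this integral is $p$. For the upper sign it is $(\beta+o(1))\sqrt\la$, by Lemma~\ref{le:background}.
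\end{proof}

\subsection{Proof of Theorem~\ref{th:open}}

We work on $\Omega_0$ and improve each inequality in \eqref{eq:boot}.

\medskip\noindent\emph{Step 1: the excess of mass.} Lemma~\ref{le:linear} gives
\begin{equation}\label{eq:law}
(\log\tla)_s=-\frac\beta\mu\sqrt\la-\frac a{\mu^2}+\cE,\qquad(K_--K_+)_s=-4a+2\mu\big(p-\beta\sqrt\la\big)+\cE.
\end{equation}
Differentiate $Z$ in \eqref{eq:Z}, and use \eqref{eq:Zm}, \eqref{eq:law} and Lemma~\ref{le:mass}. The terms containing $p-\beta\sqrt\la$ cancel. Since $|a|+|m|\le3\eta\sqrt\la$, we are left with
\[
Z_s\le\frac\beta{2\mu}m-\frac{4\beta}\mu a+C\eta^2\sqrt\la-c\eta^2\frac{\mathcal D}{\sqrt\la}+\cE.
\]
Both $m$ and $2a$ equal $\sqrt\la Z+\cE$. For small $\la_0$ the error $\cE$ can be absorbed, and so
\begin{equation}\label{eq:Zs}
Z_s+c\eta^2\frac{\mathcal D}{\sqrt\la}\le\frac{3\beta}{2\mu}\sqrt\la\,\big(C_1\eta^2-Z\big),
\end{equation}
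with $c$ and $C_1$ independent of $\eta$.

By \eqref{eq:initial}, $Z(0)=o(1)$. If $Z(t)>C_1\eta^2$, let $t'$ be the last earlier time at which $Z=C_1\eta^2$. Then $Z_s\le0$ on $[t',t]$, and Lemma~\ref{le:noise} gives $Z(t)\le C_1\eta^2+2\la_0^{1/16}$. We conclude that $m\le C\eta^2\sqrt\la$ on $[0,\tau)$.

\medskip\noindent\emph{Step 2: coercivity.} By \eqref{eq:energy},
\[
m+2\la^2E(u)=H-5\int Q^4\eps^2-\frac13\int\eps^6+O(\la^{1/8}N^2).
\]
We have $N^2\le2H+C\la^{10}$ and $\int\eps^6\le16\delta_0^4H$. Since $\varphi=1+o(1)$ on $\{|y|<r\}$, Lemma~\ref{le:coercive} gives $H-5\int Q^4\eps^2\ge cH-C\la$ with a universal $c$. Moreover $\la^2|E(u)|\le C\la$ by Lemma~\ref{le:noise}. If $\delta_0$ is small, it follows that $\frac c2H\le m+C\la$. Together with Step~1 and the inequality $|m-2a|\le H$, this yields
\begin{equation}\label{eq:improved}
|a|+H\le C\eta^2\sqrt\la\le\tfrac12\eta\sqrt\la.
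\end{equation}

\medskip\noindent\emph{Step 3: the law of the scale.} Let $\Theta(t)=\int_0^t\la^{-5/2}\dd t'$, so that $\mathrm{d}\Theta=\sqrt\la\dd s$. Fix $t_1<t_2<\tau$ and put $\Delta=\Theta(t_2)-\Theta(t_1)$. Integrate \eqref{eq:Zs} between these times. Since $|Z|\le1$, we get $\eta^2\int\mathcal D\la^{-1/2}\dd s\le C(1+\Delta)$. Hence $\int|\cE|\dd s=o(1)(1+\Delta)$. Now \eqref{eq:law}, \eqref{eq:improved} and Lemma~\ref{le:noise} give
\begin{equation}\label{eq:scale}
\Big|\log\frac{\la(t_2)}{\la(t_1)}+\frac\beta\mu\Delta\Big|\le C\eta^2\Delta+o(1).
\end{equation}
In particular $\la\le(1+o(1))\ula$ and $\la\le2\la_0e^{-\beta\Theta/(2\mu)}$. Therefore
\begin{equation}\label{eq:time}
X(t)=\int_0^t\la^{1/2}\dd\Theta\le C\la_0^{1/2},\qquad t=\int_0^t\la^{5/2}\dd\Theta\le C\la_0^{5/2}.
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.} The noiseless equation conserves the mass. By Lemma~\ref{le:noise} and \eqref{eq:initial},
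\[
\|\eps\|_{L^2}^2=\|u\|_{L^2}^2-\|Q\|_{L^2}^2-2a\le\delta_0^2+o(1).
\]
Lemmas~\ref{le:ahead} and~\ref{le:noise} also give
\[
\tfrac{11}{12}P\le F+o(1)\le F(0)+CX+o(1)\le\|f'\|_{L^2}^2+o(1).
\]
All five inequalities in \eqref{eq:boot} have now been improved, so $\tau=T$ by continuity. By \eqref{eq:time}, $T\le C\la_0^{5/2}$.

Since $\|u\|_{H^1}\le C\la^{-1}$, Proposition~\ref{pr:local} shows that $\inf_{[0,T)}\la=0$. By \eqref{eq:scale}, this forces $\Theta(t)\to\infty$ as $t\uparrow T$. Using \eqref{eq:scale} once more,
\[
T-t=\int_t^T\la^{5/2}\dd\Theta=\big(1+O(\eta^2)\big)\frac{2\mu}{5\beta}\,\la(t)^{5/2}.
\]
This is the stated law, because $5\beta/(2\mu)=10|f(0)|/\|Q\|_{L^1}$. Finally, $\xi$ converges as $t\uparrow T$, since $\int|\xi_s|\dd s\le2X$ and $\cM^\xi$ converges. \qed

\section{Reaching the blow-up set -- proof of Proposition~\ref{pr:reach}}\label{sec:reach}

\subsection{Short time limits}

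Write $u_0\to_tu_1$ if, for every neighbourhood $O$ of $u_1$ in $H^\infty$, there is $t'\le t$ with $p_{t'}(u_0,O)>0$. This relation has three properties.
\begin{itemize}
\item[(a)] The set $\{u_1:u_0\to_tu_1\}$ is closed.
\item[(b)] If $u_0\to_tu_1$ and $u_1\to_{t'}u_2$, then $u_0\to_{t+t'}u_2$.
\item[(c)] If $O$ is open and $p_t(u_0,O)>0$, then $u_0\to_tu_1$ for some $u_1\in O$.
\end{itemize}
Property (a) holds by definition. Property (b) follows from the Markov property and the semicontinuity in Proposition~\ref{pr:local}, and (c) from the separability of $H^\infty$. Let $\cA(u_0)$ be the closed set of those $u_1$ for which $u_0\to_tu_1$ for every $t>0$.

\begin{lem}\label{le:short}
Let $u_0\in H^\infty$.
\begin{itemize}
\item[\rm(i)] Let $(\sigma,h)$ be a finite linear combination of the pairs $(\sigma_k,h_k)_{k\ge1}$. If $w$ solves $\dot w=\sigma w+h$ with $w(0)=u_0$, then $w(1)\in\cA(u_0)$.
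\item[\rm(ii)] Let $g\in H^\infty$, and let $O$ be a neighbourhood of $u_0-\partial_x(g^5)$. Then
\[
p_t\big(u_0+t^{-1/5}g,\ O+t^{-1/5}g\big)\to1\qquad\text{as }t\to0.
\]
\end{itemize}
\end{lem}

\begin{proof}
We treat both parts together, setting $g=0$ in (i) and $\sigma=h=0$ in (ii). Let $\kappa=t^{1/5}$. Add the drift $t^{-1}(\sigma u+h)$ to \eqref{eq:main}, and let $u$ be the solution starting from $u_0+g/\kappa$. The added drift amounts to shifting finitely many $B_k$ by linear functions of time. By the Cameron--Martin theorem, it does not change which events on $[0,t]$ have positive probability.

For $\theta\in[0,1]$, the process $w(\theta)=u(t\theta)-g/\kappa$ solves
\begin{align*}
\mathrm{d}w={}&\Big(\sigma w+h-\partial_x\big((g+\kappa w)^5\big)-\kappa^5w_{xxx}-\kappa^4g_{xxx}\Big)\dd\theta\\
&+\kappa^5G_0(w+g/\kappa)\dd\theta+\kappa^{5/2}\sum_{k\ge1}G_k(w+g/\kappa)\dd\tilde B_k,
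\end{align*}
where the $\tilde B_k$ are standard Brownian motions. Fix $n\ge3$, and stop when $\|w\|_{H^n}$ reaches $1/\kappa$. The dispersive term does not contribute to $\|w\|_{H^n}^2$. As in \eqref{eq:tame}, the other terms contribute at most $C(1+\|w\|_{H^n}^2)$ to its drift. Hence $\EE\sup\|w\|_{H^n}^2\le C$, uniformly for small $\kappa$, and the probability of stopping is $O(\kappa^2)$.

It follows that $w$ solves the integral form of $\dot w=\sigma w+h-\partial_x(g^5)$, up to an error that tends to zero in probability in $C([0,1];H^{n-3})$. As $n$ is arbitrary, Gronwall's inequality proves both parts.
\end{proof}

\subsection{Additive noise}

\begin{proof}[Proof of Proposition~\ref{pr:reach} under {\rm(A)}]
Let $\cG$ be the set of $g\in H^\infty$ such that $u+cg\in\cA(u)$ for all $u\in H^\infty$ and $c\in\RR$. By (a) and (b), it is a closed subspace. By Lemma~\ref{le:short}(i), it contains every $h_k$ with $k\ge1$ and $\sigma_k=0$.

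Let $g\in\cG$ and $u\in H^\infty$, and let $O$ be an open neighbourhood of $u-\partial_x(g^5)$. For small $t$, Lemma~\ref{le:short}(ii) and (c) give $w\in O$ such that
\[
u\ \to_t\ u+t^{-1/5}g\ \to_t\ w+t^{-1/5}g\ \to_t\ w.
\]
Hence $u-\partial_x(g^5)\in\cA(u)$. Replacing $g$ by its real multiples shows that $\partial_x(g^5)\in\cG$. By (A), $\cG=H^\infty$. Thus $\cA(u_0)=H^\infty$, and the proposition holds with any admissible $f$.
\end{proof}

\begin{lem}\label{le:gaussian}
Condition {\rm(A)} holds if $\sigma_1=0$ and $h_1$ is a non-zero multiple of $e^{-x^2}$.
\end{lem}

\begin{proof}
Write $e_z=e^{-zx^2}$. Let $\cH$ be a closed subspace that contains $e_1$ and is stable under $g\mapsto\partial_x(g^5)$. By polarisation, it contains $\partial_x(g_1\cdots g_5)$ whenever it contains $g_1,\dots,g_5$. In particular $xe_5\in\cH$. If $xe_j\in\cH$, then $\cH$ contains
\[
\partial_x(xe_{j+4})=\big(1-2(j+4)x^2\big)e_{j+4},\qquad\partial_x\Big(\big(1-2(j+4)x^2\big)e_{j+8}\Big),\qquad\partial_x(x^2e_{j+8}).
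\]
The last function comes from the product $xe_j\cdot xe_5\cdot e_1^3$. Combining the last two gives $xe_{j+8}\in\cH$. Thus $xe_{5+8i}$ and $\partial_x(xe_{9+8i})$ lie in $\cH$ for all $i\ge0$.

Let $\ell$ be a continuous linear form on $H^\infty$ that vanishes on $\cH$. Then $\ell\in H^{-n}$ for some $n$. The functions $z\mapsto\ell(xe_z)$ and $z\mapsto\ell'(xe_z)$ are holomorphic and polynomially bounded on $\{\operatorname{Re}z>1\}$. Each vanishes on an arithmetic progression, which violates the Blaschke condition, so both vanish identically. Differentiating at $z=2$ shows that $\ell$ and $\ell'$ annihilate all the functions $x^{2i+1}e_2$. These span a dense subspace of the odd Schwartz functions, so $\ell$ and $\ell'$ are both even. Hence $\ell$ is constant, and therefore zero. By the Hahn--Banach theorem, $\cH=H^\infty$.
\end{proof}

\subsection{Multiplicative noise}

\begin{proof}[Proof of Proposition~\ref{pr:reach} under {\rm(M)}]
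By Lemma~\ref{le:short}(i), (M) and (a), we have $e^\sigma u\in\cA(u)$ for every $\sigma\in C_c^\infty$. Given a non-negative $w\in C_c^\infty$, take $e^\sigma=w+1-(1-\frac1j)\chi(|x|/j)$ and let $j\to\infty$. This shows that
\begin{equation}\label{eq:multiply}
wu\in\cA(u)\qquad\text{for all }u\in H^\infty\text{ and all non-negative }w\in C_c^\infty.
\end{equation}

We next create a change of sign. The equation is invariant under $u\mapsto-u$, so we may assume that $u_0>0$ near some point $x_*$. By \eqref{eq:multiply}, $\cA(u_0)$ contains a function $u_1$ equal to $(x-x_*)^2+(x-x_*)^3$ near $x_*$. Let $u$ be the solution starting from $u_1$. Then $U(t)=u(t,x_*)$ satisfies $U(0)=0$ and
\[
\mathrm{d}U=-u_{xxx}(t,x_*)\dd t+U\dd Y,\qquad\mathrm{d}Y=-5U^3u_x(t,x_*)\dd t+\sum_{k\ge0}\sigma_k(x_*)\dd B_k.
\]
If $S>0$ is the stochastic exponential of $Y$, then
\[
U(t)=-S(t)\int_0^tS(t')^{-1}u_{xxx}(t',x_*)\dd t'.
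\]
Since $u_{xxx}(0,x_*)=6$, almost surely $U(t)<0$ for all small $t>0$.

Fix a small $d>0$. Let $O$ be the open set of $v\in H^\infty$ such that $v(x_*-d)>0>v(x_*)$ and $v''>0$ on $[x_*-d,x_*]$. By the above and continuity in time, $p_t(u_1,O)>0$ for small $t$. By (b) and (c), $u_0\to_{t_1/2}u_2$ for some $u_2\in O$. By convexity, there are $x_1$ and $d_1>0$ such that $u_2>0$ on $(x_1-d_1,x_1)$ and $u_2<0$ on $(x_1,x_1+d_1)$.

Choose a smooth admissible $f\le0$ supported in $(-d_1/2,d_1/2)$. For small $\la_0$, set $x_0=x_1-\frac52d_0$ and
\[
v=\chi\Big(\frac{|x|}{d_0}\Big)Q_{\la_0,0}+\Big(1-\chi\Big(\frac x{3d_0}\Big)\Big)f.
\]
Then $v\in\cU(f,\la_0)$, by the exponential decay of $Q$. The first summand is non-negative, and it is supported where $u_2(\cdot+x_0)>0$. The second is non-positive, and it is supported where $u_2(\cdot+x_0)<0$. Hence $v(\cdot-x_0)=wu_2$ for a non-negative $w\in C_c^\infty$. By \eqref{eq:multiply} and (b), $u_0\to_{t_1}v(\cdot-x_0)$, which proves the proposition.
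\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Apply Proposition~\ref{pr:reach} with $t_1=t_0/2$ to obtain $f$. Translations and the map $u\mapsto-u$ preserve the form of \eqref{eq:main} and the bounds in Assumption~\ref{as:noise}. We can therefore choose $\la_0$ so small that Theorem~\ref{th:open}, with $\eta=\frac12$, applies to all the transformed equations, with probability at least $\frac12$ and lifespan less than $t_0/2$.

Let $t$, $x_0$ and the sign be given by Proposition~\ref{pr:reach} for this $\la_0$. By the Markov property at time $t$, with positive probability $T<t_0$ and $\pm u(t+\cdot,\cdot+x_0)$ satisfies the conclusions of Theorem~\ref{th:open}. Since $\|u_x\|_{L^2}=\la^{-1}\|Q'+\eps_y\|_{L^2}$, these imply all the assertions of Theorem~\ref{th:main}. \qed

\end{document}
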